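\documentclass[nopreprintline,12pt]{elsarticle}
\biboptions{sort&compress}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\cat{C}}
\newcommand{\DD}{\cat{D}}
\newcommand{\MonCat}{\cat{MonCat}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ua}{\underline{a}}
\newcommand{\lslice}{\CC/\!/\MonCat}

\begin{document}

\begin{frontmatter}

\title{Inner autoequivalences of monoidal categories\\ via the Yoneda lemma}
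\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hofstra and Karvonen that the isotropy $2$-group of a monoidal category is pseudonaturally equivalent to its Picard $2$-group. The idea is to forget at first that an inner autoequivalence is monoidal. A Yoneda argument identifies what remains with a word $axb$, and the monoidal structures on this word are exactly the adjoint equivalences between $a$ and $b$. The proof works directly on the lax slice and needs no theory of density or pseudomates.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

Conjugation by an element $g$ of a group $G$ makes sense beyond $G$ itself. Every homomorphism $G\to H$ lets $g$ act on $H$, and these actions commute with homomorphisms under $G$. Bergman~\cite{bergman} proved that this property characterizes conjugation: the natural automorphisms of the projection $G/\cat{Grp}\to\cat{Grp}$ form a copy of $G$. The same recipe attaches a \emph{(covariant) isotropy group} to an object of any category. Its dual was studied for toposes in~\cite{fhs}, and the covariant version for algebraic theories in~\cite{hps:alg}. For strict monoidal categories and strict monoidal functors, it is the group of strictly invertible objects~\cite{hps:picard}.

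Hofstra and Karvonen~\cite{hk} extended the notion to $2$-categories, where it yields an \emph{isotropy $2$-group} $\ZZ$. Their main result~\cite[Theorem 7.2]{hk} is that, on the $2$-category of monoidal categories and strong monoidal functors, there is a pseudonatural equivalence
\[\ZZ\simeq\Pic,\]
where $\Pic(\CC)$ is the $2$-group of weakly invertible objects of $\CC$. In this note we give a simpler proof.

The original proof, which is the only one known to us, has four stages. It first replaces the lax slice by the pseudo-slice, and then passes by pseudomates from the projection to its left biadjoint~\cite[Section 5]{hk}. Next, it develops bicategorical density and shows that the free monoidal categories on at most three generators are dense~\cite[Section 6 and Lemma 7.1]{hk}. This leaves one pseudonaturality $2$-cell for each monoidal functor between those free categories. The last stage brings all of these $2$-cells into a standard form, using an induction on words~\cite[Lemma 7.3]{hk}. The first three stages have other applications in~\cite{hk}, which we do not revisit.

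All four stages can be avoided by forgetting, at first, that the components of an inner autoequivalence are monoidal functors. What remains we call a unary \emph{operation}. A Yoneda argument shows that an operation, together with all its lax naturality $2$-cells, is determined up to isomorphism by its value on one generic object. That value is a word, and counting letters shows that it has the form $axb$. The monoidal structure we forgot consists of a morphism of binary operations and a morphism of nullary ones, so the same Yoneda argument turns it into four morphisms of $\CC$. The unit axioms say that two of them are identities and that the other two satisfy the zigzag equations.

Several ingredients come from earlier work. Evaluating at a generic element is Bergman's method~\cite[Theorem 1]{bergman}, and goes back to Freyd's treatment of representable functors~\cite{freyd}. The monoidal category of words is described in~\cite[Section 4]{hps:picard} and~\cite[Section 7]{hk}. Conjugation by an adjoint equivalence appears in the proof in~\cite{hk}, and substituting the unit for a variable in order to determine a constraint appears in~\cite[Lemma 7.3]{hk}. Proposition~\ref{prop:yoneda} is a variant of the bicategorical Yoneda lemma~\cite[Chapter 8]{jy}, and the $2$-cell in its proof is related to the one used in~\cite[Section 5]{hk} to compare the two slices. Our contribution is the reduction to operations, and the direct identification of monoidal structures with adjoint equivalences that it allows. From~\cite{hk} we assume only the definition of the $2$-functor $\ZZ$.

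Section~\ref{sec:1d} rehearses the argument for monoids, and Section~\ref{sec:background} recalls standard facts about adjoint equivalences. Section~\ref{sec:isotropy} expresses isotropy in terms of operations, and Section~\ref{sec:words} identifies operations with words. The theorem is proved in Section~\ref{sec:picard}.

\section{Warm-up: monoids}\label{sec:1d}

The following known computation~\cite{bergman,hps:alg} is the model for our proof. Given a monoid $M$, let $M[x_1,\dots,x_n]$ be the monoid obtained by freely adjoining $n$ variables. It represents the functor that sends $f\colon M\to A$ to the set $A^n$. By the Yoneda lemma, its elements are therefore the same as families of functions $A^n\to A$ that are natural in $f$.

In particular, the functions underlying a natural automorphism of the projection $M/\cat{Mon}\to\cat{Mon}$ are given by a single word $w\in M[x]$. Substituting a word into $w$ multiplies its number of $x$'s by that of $w$. Since $x$ itself arises by such a substitution, $w=axb$ for some $a,b\in M$. Preservation of units and products now reads
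\[1=ab\quad\text{in }M,\qquad\qquad axbayb=axyb\quad\text{in }M[x,y],\]
so that $b=a^{-1}$. In two dimensions, these equations will become the unit and the counit of an adjoint equivalence.

\section{Background on monoidal categories}\label{sec:background}

As in~\cite{hk}, $\MonCat$ is the $2$-category of small strict monoidal categories, strong monoidal functors and monoidal natural transformations. The constraints of a strong monoidal functor $f$ are written $f_2\colon fc\otimes fc'\to f(c\otimes c')$ and $f_0\colon I\to fI$. Thus $(jf)_2=j(f_2)\circ j_2$ and $(jf)_0=j(f_0)\circ j_0$. The constraints of $j$ give a canonical natural isomorphism
\[j(Y_1\otimes\dots\otimes Y_m)\cong jY_1\otimes\dots\otimes jY_m,\]
which we call \emph{splitting} $j$. An object inside a tensor product of morphisms stands for its identity.

An object $a$ is \emph{weakly invertible} if $a\otimes b\cong I\cong b\otimes a$ for some $b$. In that case $a\otimes-$ and $-\otimes a$ are equivalences. The weakly invertible objects of $\CC$ and their isomorphisms form the \emph{Picard $2$-group} $\Pic(\CC)$, and restriction makes $\Pic$ a $2$-functor $\MonCat\to\cat{2Grp}$. Here $\cat{2Grp}$ is the $2$-category of $2$-groups, strong monoidal functors and monoidal transformations. We allow its objects to be large.

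\begin{definition}
An \emph{adjoint equivalence} $\ua=(a,b,\eta,\epsilon)$ in $\CC$ consists of two objects and isomorphisms $\eta\colon I\to a\otimes b$ and $\epsilon\colon b\otimes a\to I$ satisfying
\begin{equation}\label{eq:zigzag}
(a\otimes\epsilon)\circ(\eta\otimes a)=\id_a,\qquad(\epsilon\otimes b)\circ(b\otimes\eta)=\id_b.
\end{equation}
A morphism $\ua\to\ua'$ is a pair of morphisms $u\colon a\to a'$ and $v\colon b\to b'$ with
\begin{equation}\label{eq:adjmor}
(u\otimes v)\circ\eta=\eta',\qquad\epsilon'\circ(v\otimes u)=\epsilon.
\end{equation}
The resulting category $\Adj(\CC)$ is strict monoidal, with
\begin{equation}\label{eq:adjtensor}
\ua\otimes\ua'=\big(a\otimes a',\ b'\otimes b,\ (a\otimes\eta'\otimes b)\circ\eta,\ \epsilon'\circ(b'\otimes\epsilon\otimes a')\big).
\end{equation}
\end{definition}

A strong monoidal functor $f$ sends $\ua$ to $f\ua=(fa,fb,\eta_f,\epsilon_f)$, where
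\[\eta_f=f_2^{-1}\circ f\eta\circ f_0,\qquad\epsilon_f=f_0^{-1}\circ f\epsilon\circ f_2.\]
We use this notation for arbitrary morphisms $\eta\colon I\to a\otimes b$ and $\epsilon\colon b\otimes a\to I$ as well. We have $(\eta_f)_j=\eta_{jf}$ and $(\epsilon_f)_j=\epsilon_{jf}$, and every monoidal transformation $\theta\colon f\Rightarrow g$ satisfies
\begin{equation}\label{eq:transf}
(\theta_a\otimes\theta_b)\circ\eta_f=\eta_g,\qquad\epsilon_g\circ(\theta_b\otimes\theta_a)=\epsilon_f.
\end{equation}
In this way $\Adj$ is a $2$-functor: $\Adj(f)$ has constraints $(f_2,f_2)$ and $(f_0,f_0)$, and $\Adj(\theta)$ has components $(\theta_a,\theta_b)$. The next lemma is standard, see for instance~\cite{baezlauda}. We include its proof for completeness.

\begin{lemma}\label{lem:adj}
The assignment $\ua\mapsto a$ is a $2$-natural transformation $\Adj\to\Pic$ whose components are strict monoidal equivalences.
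\end{lemma}

\begin{proof}
If $(u,v)$ is a morphism, then $u\otimes v$ is invertible by~\eqref{eq:adjmor}. Hence $u\otimes b'$ is split epic and $u\otimes b$ is split monic, so $u$ is invertible. We thus have a functor to $\Pic(\CC)$, which is strict monoidal and $2$-natural by the formulas above.

Given a weakly invertible $a$, choose an isomorphism $\eta\colon I\to a\otimes b$. As $a\otimes-$ is fully faithful, a unique $\epsilon$ satisfies the first equation of~\eqref{eq:zigzag}, and it is invertible. If $z$ is the left side of the second equation, interchange gives $(a\otimes z)\circ\eta=\eta$, so $z=\id$. Hence the functor is surjective on objects.

Given $\ua$, $\ua'$ and an isomorphism $u\colon a\to a'$, a unique $v$ satisfies the first equation of~\eqref{eq:adjmor}. For $\bar\epsilon=\epsilon'\circ(v\otimes u)$ we then have
\[u\circ(a\otimes\bar\epsilon)\circ(\eta\otimes a)=(a'\otimes\epsilon')\circ(\eta'\otimes a')\circ u=u,\]
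so $\bar\epsilon=\epsilon$ by the uniqueness just noted. Hence the functor is fully faithful.
\end{proof}

\section{Isotropy in terms of operations}\label{sec:isotropy}

Fix $\CC\in\MonCat$. The \emph{lax slice} $\lslice$ has as objects the strong monoidal functors $f\colon\CC\to\cat{A}$. A $1$-cell $J=(j,\sigma)$ from $f$ to $g\colon\CC\to\cat{B}$ consists of a strong monoidal $j\colon\cat{A}\to\cat{B}$ and a monoidal transformation $\sigma\colon jf\Rightarrow g$. Composition is given by $(k,\tau)(j,\sigma)=(kj,\tau\circ k\sigma)$. A $2$-cell $(j,\sigma)\Rightarrow(k,\tau)$ is a monoidal transformation $\theta\colon j\Rightarrow k$ with $\tau\circ\theta f=\sigma$. Throughout, $J$ stands for $(j,\sigma)$ and $K$ for $(k,\tau)$.

\begin{definition}
An \emph{$n$-ary operation} $t$ over $\CC$ consists of a functor $t_f\colon\cat{A}^n\to\cat{A}$ for each $f\colon\CC\to\cat{A}$, and a natural transformation $t_J\colon jt_f\Rightarrow t_gj^n$ for each $J\colon f\to g$, such that
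\begin{enumerate}[label=(O\arabic*),leftmargin=3em]
\item $t_\id=\id$, and $t_{KJ}=(t_Kj^n)\circ(kt_J)$ for composable $J$ and $K$;
\item $t_K\circ(\theta t_f)=(t_g\theta^n)\circ t_J$ for each $2$-cell $\theta\colon J\Rightarrow K$;
\item $t_J$ is invertible whenever $\sigma$ is.
\end{enumerate}
A morphism $\Gamma\colon s\to t$ consists of natural transformations $\Gamma_f\colon s_f\Rightarrow t_f$ with $t_J\circ(j\Gamma_f)=(\Gamma_gj^n)\circ s_J$. We write $\OO_n(\CC)$ for the resulting category.
\end{definition}

Conditions (O1) and (O2) express lax naturality, and (O3) is what~\cite{hk} calls almost pseudonaturality. The functors $t_f$ are not assumed to be monoidal. The isotropy $2$-group of~\cite[Section 4]{hk} is obtained by adding this requirement.

\begin{definition}\label{def:isotropy}
An object of the \emph{isotropy $2$-monoid} $\MM(\CC)$ is an almost pseudonatural endomorphism of the projection $\lslice\to\MonCat$. That is, it is a unary operation $\alpha$ with a strong monoidal structure on each $\alpha_f$, such that each $\alpha_J$ is monoidal. A morphism is a morphism of operations with monoidal components. The tensor product is composition:
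\[(\alpha\beta)_f=\alpha_f\beta_f,\qquad(\alpha\beta)_J=(\alpha_g\beta_J)\circ(\alpha_J\beta_f).\]
The \emph{isotropy $2$-group} is $\ZZ(\CC)=\Pic(\MM(\CC))$. For $h\colon\CC\to\DD$, the strict monoidal functor $\ZZ(h)$ reindexes along $f\mapsto fh$ and $(j,\sigma)\mapsto(j,\sigma h)$. For $\theta\colon h\Rightarrow h'$, the morphism $\ZZ(\theta)_\alpha$ has component $\alpha_{(\id,f\theta)}$ at $f$.
\end{definition}

A unary operation $t$ gives rise to two binary and two nullary operations, whose values and transformations at $J$ are as follows:
\[
\begin{array}{l@{\qquad}l@{\qquad\qquad}l@{\qquad}l}
t_fX\otimes t_fY, & (t_J\otimes t_J)\circ j_2^{-1}; & I, & j_0^{-1};\\[3pt]
t_f(X\otimes Y), & t_g(j_2^{-1})\circ t_J; & t_fI, & t_g(j_0^{-1})\circ t_J.
\end{array}
\]
Their axioms follow from those of $t$, the formulas for $(kj)_2$ and $(kj)_0$, and the monoidality of $2$-cells. These constructions are functorial in $t$.

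\begin{lemma}\label{lem:structure}
An object of $\MM(\CC)$ is the same as a unary operation $t$ with isomorphisms of operations
\[\mu\colon tX\otimes tY\to t(X\otimes Y),\qquad\nu\colon I\to tI\]
that satisfy, at each $f$, the associativity and unit axioms of a monoidal functor. A morphism of $\MM(\CC)$ is a morphism of operations that commutes with $\mu$ and $\nu$. In particular, these structures transport along isomorphisms of operations.
\end{lemma}

\begin{proof}
Families $\mu_f$ and $\nu_f$ of natural transformations are morphisms of operations precisely when, for every $J$,
\[t_J\circ j\mu_f\circ j_2=t_g(j_2)\circ\mu_g\circ(t_J\otimes t_J),\qquad t_J\circ j\nu_f\circ j_0=t_g(j_0)\circ\nu_g.\]
These two equations say that $t_J$ is monoidal. The rest is Definition~\ref{def:isotropy}.
\end{proof}

\section{Operations in terms of words}\label{sec:words}

Let $\CC[x_1,\dots,x_n]$ be the disjoint union of the categories $\CC^{m+1}$, with one summand for each string $x_{i_1}\cdots x_{i_m}$ of variables, $m\geq0$. We write an object or morphism $(c_0,\dots,c_m)$ of this summand as a \emph{word}
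\[w=c_0\,x_{i_1}\,c_1\cdots x_{i_m}\,c_m,\]
and call $x_{i_1}\cdots x_{i_m}$ its \emph{shape}. Thus morphisms exist only between words of the same shape, and two of them are equal exactly when all their coefficients are. To tensor two words, juxtapose them and tensor the two coefficients that meet. This gives a strict monoidal category, and the inclusion $\iota$ of the summand $\CC$ is a strict monoidal functor. We identify $x_i$ with $Ix_iI$, so that every word is the tensor product of its letters.

A word $w$ defines an operation $[w]$ by
\[[w]_f(X)=fc_0\otimes X_{i_1}\otimes fc_1\otimes\dots\otimes X_{i_m}\otimes fc_m\qquad(X\in\cat{A}^n).\]
The transformation $[w]_J$ splits $j$ over this product and then applies $\sigma$ to each coefficient. Axiom (O1) holds because splitting $kj$ amounts to splitting $j$ and then $k$. Axiom (O2) holds because $\theta$ is monoidal and $\tau\circ\theta f=\sigma$, and (O3) is clear. Morphisms of words give morphisms of operations by the same formula. In the other direction, the \emph{generic value} of an operation $t$ is the word $\ev(t)=t_\iota(x_1,\dots,x_n)$, and similarly for morphisms.

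\begin{proposition}\label{prop:yoneda}
The functors
\[[-]\colon\CC[x_1,\dots,x_n]\rightleftarrows\OO_n(\CC)\colon\ev\]
are mutually inverse equivalences. In particular, every operation is isomorphic to some $[w]$, and morphisms between two operations correspond bijectively to morphisms between their generic values.
\end{proposition}

\begin{proof}
Since $\iota$ is strict, $\ev\circ[-]$ is the identity. It remains to construct an isomorphism $\phi\colon[\ev(t)]\to t$ that is natural in $t$.

For $J\colon f\to g$, an object $X\in\cat{A}^n$ and a morphism $u\colon jX\to Y$ of $\cat{B}^n$, put
\[t_{J,u}=t_g(u)\circ(t_J)_X\colon j\,t_f(X)\to t_g(Y).\]
Axioms (O1) and (O2), together with naturality of $t_K$, give
\begin{equation}\label{eq:rules}
t_{K,v}\circ k(t_{J,u})=t_{KJ,\,v\circ ku},\qquad t_{K,u}\circ\theta_{t_f(X)}=t_{J,\,u\circ\theta_X}
\end{equation}
for composable $1$-cells and for $2$-cells $\theta\colon J\Rightarrow K$, respectively. Moreover, a family $\Gamma_{f,X}\colon s_f(X)\to t_f(X)$ is a morphism of operations if and only if
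\begin{equation}\label{eq:mod}
t_{J,u}\circ j\Gamma_{f,X}=\Gamma_{g,Y}\circ s_{J,u}
\end{equation}
for all $J$ and $u$, as one sees by taking $J$ or $u$ to be an identity.

Fix $f$ and $X$, and let $e$ be the functor $w\mapsto[w]_f(X)$. It is strong monoidal: $e_0=f_0$, and $e_2$ applies $f_2$ to the two coefficients that meet. The unit axioms are those of $f$. The associativity axiom is that of $f$ when the middle word has no variables, and is the interchange law otherwise. As $e\iota=f$, we get a $1$-cell $E=(e,\id)\colon\iota\to f$. The maps $f_0^{-1}\otimes X_i\otimes f_0^{-1}$ form an isomorphism $\kappa\colon e(x)\to X$, where $x=(x_1,\dots,x_n)$. Define
\[\phi_{f,X}=t_{E,\kappa}\colon[\ev(t)]_f(X)=e(t_\iota(x))\to t_f(X).\]
This is invertible by (O3), and natural in $t$ by~\eqref{eq:mod}.

To see that $\phi$ satisfies~\eqref{eq:mod}, take $J\colon f\to g$ and $u\colon jX\to Y$, and let $e'$, $E'$, $\kappa'$ be the data attached to $g$ and $Y$. Consider the natural transformation
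\[\theta\colon je\Rightarrow e',\qquad\theta_w=[w]_{J,u},\]
which splits $j$ and then applies $\sigma$ to the coefficients and $u$ to the variables. It is monoidal, since its two axioms reduce to those of $\sigma$ at the coefficients that meet and at $I$. It satisfies $\theta\iota=\sigma$, so it is a $2$-cell $JE\Rightarrow E'$. Finally, $\kappa'\circ\theta_x=u\circ j\kappa$, because $\sigma_I\circ j(f_0)\circ j_0=g_0$. Using the two rules~\eqref{eq:rules}, we obtain
\begin{align*}
t_{J,u}\circ j\phi_{f,X}&=t_{JE,\,u\circ j\kappa}=t_{JE,\,\kappa'\circ\theta_x}\\
&=t_{E',\kappa'}\circ\theta_{\ev(t)}=\phi_{g,Y}\circ[\ev(t)]_{J,u}.\qedhere
\end{align*}
\end{proof}

The proof never inverts $\sigma$. This is why no comparison between the lax slice and the pseudo-slice is needed.

\section{Conjugations and the Picard \texorpdfstring{$2$}{2}-group}\label{sec:picard}

For an adjoint equivalence $\ua$ in $\CC$, let $\Ad(\ua)$ be the operation $[axb]$, which sends $X$ to $fa\otimes X\otimes fb$, equipped with
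\[\mu_f=fa\otimes X\otimes\epsilon_f\otimes Y\otimes fb,\qquad\nu_f=\eta_f.\]
For a morphism $(u,v)$ of adjoint equivalences, let $\Ad(u,v)=[uxv]$.

\begin{theorem}\label{thm:picard}
These formulas underlie a $2$-natural transformation $\Ad\colon\Adj\to\ZZ$ whose components are monoidal equivalences. Consequently, the $2$-functors $\ZZ,\Pic\colon\MonCat\to\cat{2Grp}$ are pseudonaturally equivalent.
\end{theorem}

The heart of the proof is the following computation.

\begin{lemma}\label{lem:axb}
The formulas above define a fully faithful functor $\Ad\colon\Adj(\CC)\to\MM(\CC)$. Every object of $\MM(\CC)$ whose underlying operation is of the form $[axb]$ lies in its image.
\end{lemma}

\begin{proof}
Let $a,b$ be any objects of $\CC$, and put $t=[axb]$. The operations $tX\otimes tY$ and $t(X\otimes Y)$ have generic values $a\,x\,(b\otimes a)\,y\,b$ and $a\,x\,I\,y\,b$, while $I$ and $tI$ have generic values $I$ and $a\otimes b$. For any morphisms
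\[p\colon a\to a,\qquad\epsilon\colon b\otimes a\to I,\qquad r\colon b\to b,\qquad\eta\colon I\to a\otimes b,\]
the formulas
\[\mu_f=fp\otimes X\otimes\epsilon_f\otimes Y\otimes fr,\qquad\nu_f=\eta_f\]
define morphisms of operations. Indeed, after splitting $j$, the required equations are the naturality of $\sigma\colon jf\Rightarrow g$ at $p$ and $r$, and~\eqref{eq:transf} for $\sigma$. The generic values of $\mu$ and $\nu$ are $p\,x\,\epsilon\,y\,r$ and $\eta$. By Proposition~\ref{prop:yoneda}, every pair of morphisms $\mu,\nu$ as in Lemma~\ref{lem:structure} therefore arises in this way, and they are invertible exactly when $p,\epsilon,r,\eta$ are.

At $f=\iota$ and $X=x$, the unit axioms $\mu_{I,X}\circ(\nu\otimes tX)=\id=\mu_{X,I}\circ(tX\otimes\nu)$ read
\[\big((p\otimes\epsilon)\circ(\eta\otimes a)\big)\,x\,r\;=\;\id_a\,x\,\id_b\;=\;p\,x\,\big((\epsilon\otimes r)\circ(b\otimes\eta)\big).\]
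Comparing coefficients gives $r=\id$ and $p=\id$, and then the zigzag equations~\eqref{eq:zigzag}. So every object of $\MM(\CC)$ with underlying operation $t$ is of the form $\Ad(\ua)$. Conversely, $\Ad(\ua)$ is an object of $\MM(\CC)$. Its unit axioms at $f$ follow from the zigzag equations for $f\ua$, and both sides of its associativity axiom equal
\[fa\otimes X\otimes\epsilon_f\otimes Y\otimes\epsilon_f\otimes Z\otimes fb.\]

By Proposition~\ref{prop:yoneda}, a morphism of operations $[axb]\to[a'xb']$ is $[uxv]$ for a unique pair $(u,v)$. By the same proposition, whether it commutes with $\nu$ and $\mu$ can be tested on generic values, where the conditions are
\[(u\otimes v)\circ\eta=\eta',\qquad u\,x\,\big(\epsilon'\circ(v\otimes u)\big)\,y\,v=u\,x\,\epsilon\,y\,v.\]
This is~\eqref{eq:adjmor}, so $\Ad$ is a well-defined and fully faithful functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
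\emph{Monoidality.} Define $\Ad(\ua)\Ad(\ua')\to\Ad(\ua\otimes\ua')$ and $\id\to\Ad(I)$ by the components
\begin{equation}\label{eq:constraints}
f_2\otimes X\otimes f_2\qquad\text{and}\qquad f_0\otimes X\otimes f_0.
\end{equation}
These are isomorphisms of operations because each $\sigma$ is monoidal. We need them to commute with $\mu$ and $\nu$, to be natural in $\ua$ and $\ua'$, and to satisfy the axioms of a monoidal functor. Each of these conditions is an equation between morphisms of operations, so by Proposition~\ref{prop:yoneda} it suffices to check it when $f$ is strict. For strict $f$ the maps~\eqref{eq:constraints} are identities. Moreover, by~\eqref{eq:adjtensor}, the assignment $\ua\mapsto\Ad(\ua)_f$ is then a strict monoidal functor into $\MonCat(\cat{A},\cat{A})$. So all the equations hold, and $\Ad$ is strong monoidal. As $\Adj(\CC)$ is a $2$-group by Lemma~\ref{lem:adj}, $\Ad$ takes values in $\ZZ(\CC)$.

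\emph{Equivalence.} By Lemma~\ref{lem:axb}, $\Ad$ is fully faithful. Let $\alpha\in\ZZ(\CC)$. By Proposition~\ref{prop:yoneda} and Lemma~\ref{lem:structure}, we may replace $\alpha$ by an isomorphic object whose underlying operation is $[w]$, with $w$ of shape $x^m$, say. Then $\alpha_\iota$ sends words of shape $x^l$ to words of shape $x^{ml}$. Since $\alpha_\iota$ is an equivalence, $x$ lies in its essential image, so $m=1$. Thus $w=axb$, and $\alpha=\Ad(\ua)$ by Lemma~\ref{lem:axb}.

\emph{Naturality.} Let $h\colon\CC\to\DD$ be strong monoidal, and let $f$ range over strong monoidal functors out of $\DD$. Since $(fh)\ua=f(h\ua)$ and $(\sigma h)_c=\sigma_{hc}$, the functors $\ZZ(h)\circ\Ad$ and $\Ad\circ\Adj(h)$ are equal. So are their constraints, by~\eqref{eq:constraints} and the formulas $(fh)_2=f(h_2)\circ f_2$ and $(fh)_0=f(h_0)\circ f_0$. For a $2$-cell $\theta\colon h\Rightarrow h'$, the morphisms $\ZZ(\theta)_{\Ad(\ua)}$ and $\Ad(\theta_a,\theta_b)$ both have components $f\theta_a\otimes X\otimes f\theta_b$. Hence $\Ad$ is $2$-natural.

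Together with Lemma~\ref{lem:adj}, we now have $2$-natural transformations
\[\Pic\longleftarrow\Adj\xrightarrow{\ \Ad\ }\ZZ\]
whose components are strong monoidal functors and equivalences of categories. Such a functor is an equivalence in $\cat{2Grp}$, and a pseudonatural transformation whose components are equivalences is a pseudonatural equivalence~\cite[Chapter 6]{jy}. Therefore $\ZZ\simeq\Pic$.
\end{proof}

\begin{remark}
The same lemmas determine all of $\MM(\CC)$, in analogy with Bergman's result on inner endomorphisms of groups~\cite[Corollary 3]{bergman}. Suppose that an object of $\MM(\CC)$ has underlying operation $[w]$, with $w$ of shape $x^m$. The generic value of $\mu$ goes from shape $x^my^m$ to shape $(xy)^m$, so $m\leq1$. The case $m=1$ is Lemma~\ref{lem:axb}. If $m=0$, then $w$ is an object of $\CC$, and the generic values of $\mu$ and $\nu$ are isomorphisms $w\otimes w\to w$ and $I\to w$. Transporting along the second, we may assume that it is $\id_I$, and the unit axiom then makes the first an identity too. This describes, up to isomorphism, the object whose components are constant at $I$. Its only endomorphism is the identity, by compatibility with $\nu$. As there are no morphisms between different shapes, the category $\MM(\CC)$ is equivalent to the disjoint union of $\Pic(\CC)$ and a point.
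\end{remark}

\end{document}
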